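\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $L_1$--$L_2$ selection theorem\\ for bounded orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burstein, Iosevich and Krause proved that from any $n$ orthonormal functions bounded by $L$ one can delete at most $k$ so that the $L_1$ and $L_2$ norms on the span of the rest are equivalent up to a factor $CM_k\sqrt{\log(e+M_k)}$, where $M_k=L\sqrt{(n/k)\log(2k)}$. They also obtained a splitting into two nearly equal parts with the corresponding bound on both. We give a self-contained two-page proof of both statements. It combines a greedy approximation with the fact that a random half of a set misses $s$ given points with probability at most $2^{-s}$. The splitting we obtain is into exactly equal halves.
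\end{abstract}

\section{Introduction}

Let $\phi_1,\dots,\phi_n$ be real or complex orthonormal functions on a probability space $(\Omega,\mu)$ with $\|\phi_i\|_\infty\le L$. Necessarily $L\ge1$. For $I\subset[n]=\{1,\dots,n\}$, let $E_I$ be the complex span of $(\phi_i)_{i\in I}$. Put
\[
M_k=L\sqrt{\frac nk\log(2k)}.
\]
Here $\log$ is the natural logarithm, and $C$ will denote an absolute constant. We give a new proof of the following theorem.

\begin{theorem}[Burstein--Iosevich--Krause {\cite[Theorem 1.1]{BIK3}}]\label{thm:BIK}\leavevmode
\begin{enumerate}
\item[(a)] For $2\le k<n$ there is $I\subset[n]$ with $|I|\ge n-k$ such that
\[
\|f\|_2\le CM_k\sqrt{\log(e+M_k)}\,\|f\|_1\qquad\text{for all }f\in E_I.
\]
\item[(b)] For even $n\ge2$ there is $I\subset[n]$ with $\bigl||I|-n/2\bigr|\le C\sqrt n$ such that
\[
\|f\|_2\le CL\sqrt{\log(2n)\log\bigl(e+L\sqrt{\log(2n)}\bigr)}\,\|f\|_1
\qquad\text{for all }f\in E_I\cup E_{[n]\setminus I}.
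\]
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
For characters, Bourgain (unpublished) and Talagrand \cite{Tal} obtained the factor $C\sqrt{\log n\log\log n}$ when $I$ is a sufficiently small proportion of $[n]$. Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT07,GMPT08} treated arbitrary $k$ and the splitting problem. In \cite{GMPT08} they used majorizing measures to prove Theorem~\ref{thm:BIK} with $(\log(e+M_k))^{5/2}$ in place of $(\log(e+M_k))^{1/2}$.

The exponent $1/2$ is due to \cite{BIK3}, which contains the only earlier proof of Theorem~\ref{thm:BIK} that we know. That proof takes eight sections and fourteen lemmas and propositions. It represents $f$ by a probability measure and runs mirror descent on labels attached to a geometric sequence of thresholds. It then decodes approximate squared coefficients from the record of mistakes, bounds a Rademacher process by a weighted count of these records, and deduces a two-sided uniform estimate for the sampled energy. The companion paper \cite{BIK2} uses the same predictor and decoder to prove a restricted isometry theorem for $n\times n$ matrices with orthogonal columns and unimodular entries. In that special case it also handles samples of prescribed size, with polynomially small failure probability.

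\paragraph{What is new.}
Our contribution is the proof in Section~\ref{sec:proof}. It consists of three short lemmas and an averaging step, and it quotes nothing beyond calculus and the inequalities of Cauchy--Schwarz and Markov. It gives the following statement, which implies Theorem~\ref{thm:BIK}, with $|I|=n/2$ exactly in part~(b).

\begin{theorem}\label{thm:random}
Let $1\le k\le n/2$, and let $S$ be a uniformly random $k$-element subset of $[n]$. With probability at least $3/4$,
\[
\|f\|_2\le 220\,M_k\sqrt{\log(e+M_k)}\,\|f\|_1\qquad\text{for all }f\in E_{[n]\setminus S}.
\]
\end{theorem}

Three observations account for the simplification.
\begin{enumerate}
\item \emph{Hitting replaces concentration.} The theorem concerns only functions $f$ whose coefficients vanish on $S$. Suppose that $g$ approximates every coefficient of such an $f$ to within $\eps$, and that $S$ contains the index of one of the $s$ largest coefficients of $g$. Then at most $s$ coefficients of $f$ exceed $2\eps$ in modulus. So $S$ only has to meet certain sets. We neither need nor reprove the two-sided estimate of \cite{BIK3}.
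\item \emph{Ranks replace thresholds.} We use the $m$th approximant of $f$ to bound the coefficient of $f$ whose rank is about $m\log k$. There are no amplitude levels, labels or weights.
\item \emph{Minimizers replace the predictor.} Each approximant minimizes one fixed convex functional subject to a few constraints on its coefficients, so we only have to count constraints. There is no representing measure, update rule or decoder, and complex scalars need no separate treatment.
\end{enumerate}

\paragraph{Sources of the ideas.}
The principle that a single potential pays for the corrections at all scales comes from \cite{BIK1,BIK2,BIK3}, and the use of entropy for this purpose from \cite{BIK2,BIK3}. Minimizing a uniformly convex functional over shrinking convex sets is a device from Talagrand's constructions of majorizing measures, also used in \cite{GMPT08}. Our greedy version resembles totally corrective boosting \cite{WLR}. Lemma~\ref{lem:convex} is a variant of Pinsker's inequality. The passage from $2k$ indices to $n$ indices is the double sampling argument of Vapnik and Chervonenkis \cite{VC}, in the form used for $\eps$-nets \cite{HW}.

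\section{The proof}\label{sec:proof}

Let $B=\{f\in E_{[n]}:\|f\|_1\le1\}$. This is a compact convex subset of a finite-dimensional space of bounded functions. For $f\in E_{[n]}$ we use the normalized coefficients $a_i(f)=L^{-1}\int f\overline{\phi_i}\,d\mu$, which satisfy
\[
|a_i(f)|\le\|f\|_1,\qquad \|f\|_2^2=L^2\sum_{i=1}^n|a_i(f)|^2 .
\]
Our potential is the smoothed entropy
\[
\Psi(f)=\int w_f\,(1+\log w_f)\,d\mu,\qquad\text{where } w_f=\sqrt{1+|f|^2}.
\]
It is continuous on $B$, with $\Psi(0)=1$ and $\Psi(f)>1$ for $f\neq0$. Since $w_f\le1+|f|$, we have $\int w_f\,d\mu\le2$ for $f\in B$.

\begin{lemma}[Convexity]\label{lem:convex}
If $g$ minimizes $\Psi$ on a convex set $P\subset B$, and $g+h\in P$, then
\[
\|h\|_1^2\le4\bigl(\Psi(g+h)-\Psi(g)\bigr).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ put $w=w_{g+th}$ and $F(t)=\Psi(g+th)$. Primes denote derivatives in $t$. Differentiating $w^2=1+|g+th|^2$ twice gives $ww''+(w')^2=|h|^2$. Also $w''\ge0$, because $w$ is the Euclidean length of the vector $(1,g+th)$, which is affine in $t$. Hence
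\[
\bigl(w(1+\log w)\bigr)''=(2+\log w)\,w''+\frac{(w')^2}{w}\ \ge\ w''+\frac{(w')^2}{w}=\frac{|h|^2}{w}.
\]
As $g$ and $h$ are bounded, we may differentiate under the integral sign. By Cauchy--Schwarz,
\[
F''(t)\ge\int\frac{|h|^2}{w}\,d\mu\ge\frac{\|h\|_1^2}{\int w\,d\mu}\ge\frac{\|h\|_1^2}{2}.
\]
Minimality gives $F'(0)\ge0$, so $F(1)-F(0)\ge\|h\|_1^2/4$ by Taylor's formula.
\end{proof}

For $T\subset[n]$ write $\|f\|_T=\max_{i\in T}|a_i(f)|$.

\begin{lemma}[Greedy approximation]\label{lem:greedy}
Let $T\subset[n]$ have $N\ge2$ elements. There are subsets $G_0=\{0\},G_1,G_2,\dots$ of $B$, with $|G_m|\le N^{3m}$, such that for every $f\in B$ one can choose $g_m\in G_m$ with
\[
\sum_{m=0}^{N-1}\|f-g_m\|_T^2\le8\Psi(f).
\]
\end{lemma}

\begin{proof}
Cover the closed unit disc of $\mathbb C$ by a grid of $N^2$ closed squares of side $2/N$. A \emph{cell of order $m$} is a nonempty set of the form
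\[
\{g\in B:\ a_{i_1}(g)\in Q_1,\ \dots,\ a_{i_m}(g)\in Q_m\},
\]
where $i_1,\dots,i_m\in T$ (repetitions allowed) and $Q_1,\dots,Q_m$ are grid squares. There are at most $N^{3m}$ such cells, and they are compact and convex. In each cell fix a minimizer of $\Psi$ and call it the \emph{center}. Let $G_m$ be the set of centers of the cells of order $m$. The only cell of order $0$ is $B$, and its center is $0$.

Given $f\in B$, we construct cells $B=P_0\supset P_1\supset\cdots$ containing $f$, where $P_m$ has order $m$ and center $g_m$. Having found $P_m$, choose $i\in T$ with $|a_i(f-g_m)|=\|f-g_m\|_T$, choose a grid square $Q$ containing $a_i(f)$, and put
\[
P_{m+1}=\{g\in P_m: a_i(g)\in Q\}.
\]
Both $a_i(f)$ and $a_i(g_{m+1})$ lie in $Q$, so
\[
\|f-g_m\|_T\le|a_i(g_{m+1}-g_m)|+|a_i(f-g_{m+1})|\le\|g_{m+1}-g_m\|_1+\frac{\sqrt8}{N}.
\]
Since $g_{m+1}\in P_m$, Lemma~\ref{lem:convex} and the inequality $(x+y)^2\le2x^2+2y^2$ give
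\[
\|f-g_m\|_T^2\le8\bigl(\Psi(g_{m+1})-\Psi(g_m)\bigr)+\frac{16}{N^2}.
\]
The sum of the right side over $0\le m<N$ is $8\Psi(g_N)-8+16/N\le8\Psi(g_N)$. Finally, $\Psi(g_N)\le\Psi(f)$ because $f\in P_N$.
\end{proof}

For $S\subset T\subset[n]$ define
\[
B_S=\{f\in B: a_i(f)=0\text{ for all }i\in S\},\qquad
Y(S,T)=\sup_{f\in B_S}\frac1{\Psi(f)}\sum_{i\in T}|a_i(f)|^2 .
\]
Thus $B_S$ is the $L_1$ unit ball of $E_{[n]\setminus S}$, and $Y(S,T)\le|T|$.

\begin{lemma}[A random half]\label{lem:half}
Fix $T\subset[n]$ with $|T|=N=2k\ge2$, and let $S$ be a uniformly random $k$-element subset of $T$. Then $\E\,Y(S,T)\le300\log N$.
\end{lemma}

\begin{proof}
Let $r=\lceil5\log_2N\rceil$, and take the sets $G_m$ from Lemma~\ref{lem:greedy}. For $1\le m<N/r$ and $g\in G_m$, let $A_m(g)$ consist of the $rm$ indices $i\in T$ with the largest values of $|a_i(g)|$, ties being broken in a fixed way. These sets do not depend on $S$. The probability that $S$ misses a given $s$-element subset of $T$ is $\binom ks/\binom{2k}s\le2^{-s}$. Hence $S$ meets all the sets $A_m(g)$, except with probability at most
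\[
\sum_{m\ge1}N^{3m}2^{-rm}\le\sum_{m\ge1}N^{-2m}\le\frac1N .
\]

Suppose that $S$ meets them all, and let $f\in B_S$. Take $g_m$ from Lemma~\ref{lem:greedy} and put $\eps_m=\|f-g_m\|_T$. Let $b_1\ge\dots\ge b_N$ be the numbers $|a_i(f)|$, $i\in T$, in nonincreasing order. We claim that
\begin{equation}\label{eq:rank}
b_{rm+1}\le2\eps_m\qquad(0\le m<N/r).
\end{equation}
For $m=0$ we have $g_0=0$, so $b_1=\eps_0$. For $m\ge1$ pick $j\in S\cap A_m(g_m)$. Since $a_j(f)=0$, we have $|a_j(g_m)|\le\eps_m$. Therefore every $i\in T\setminus A_m(g_m)$ satisfies
\[
|a_i(f)|\le|a_i(g_m)|+\eps_m\le|a_j(g_m)|+\eps_m\le2\eps_m .
\]
This covers all but $rm$ indices of $T$, which proves \eqref{eq:rank}.

Split $b_1,\dots,b_N$ into consecutive blocks of length $r$, the last one possibly shorter, and bound each term by the first term of its block. By \eqref{eq:rank} and Lemma~\ref{lem:greedy},
\[
\sum_{i\in T}|a_i(f)|^2\le r\sum_{0\le m<N/r}b_{rm+1}^2\le4r\sum_{m=0}^{N-1}\eps_m^2\le32r\,\Psi(f).
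\]
So $Y\le32r$ with probability at least $1-1/N$, and $Y\le N$ always. It follows that
\[
\E\,Y\le32r+1\le193\log_2N\le300\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Form $T$ by adding to $S$ a uniformly random $k$-element subset of $[n]\setminus S$. Given $S$, each index lies in $T$ with probability at least $k/n$. Hence, for every value of $S$ and every $f\in B_S$,
\begin{equation}\label{eq:key}
\|f\|_2^2\le\frac{L^2n}k\,\E\Bigl[\sum_{i\in T}|a_i(f)|^2\Bigm|S\Bigr]\le Z\,\Psi(f),
\qquad\text{where } Z=\frac{L^2n}k\,\E\bigl[Y(S,T)\mid S\bigr].
\end{equation}
Given $T$, the set $S$ is a uniformly random $k$-element subset of $T$. So Lemma~\ref{lem:half} gives $\E Z\le300M_k^2$. Put $\lambda=2400M_k^2$, and note that $M_k\ge1$. By Markov's inequality, $Z\le\lambda/2$ with probability at least $3/4$.

Suppose that $Z\le\lambda/2$, and let $f\in B_S$. The inequality $1+\log x\le x$ at $x=w_f/\lambda$ reads $1+\log w_f\le\log\lambda+w_f/\lambda$. Multiplying by $w_f$ and integrating, we get
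\[
\Psi(f)\le2\log\lambda+\frac{1+\|f\|_2^2}{\lambda}.
\]
Now \eqref{eq:key} gives $\|f\|_2^2\le\lambda\log\lambda+\frac12(1+\|f\|_2^2)$. Since $\log\lambda\le10\log(e+M_k)$, we conclude that
\[
\|f\|_2^2\le1+2\lambda\log\lambda\le220^2M_k^2\log(e+M_k).
\]
The theorem follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BIK}]
The function $x\sqrt{\log(e+x)}$ is increasing, and doubling $x$ multiplies it by at most $4$.

(a) If $k\le n/2$, take $I=[n]\setminus S$ with $S$ from Theorem~\ref{thm:random}. If $k>n/2$, do the same with $k'=\lfloor n/2\rfloor$ in place of $k$. Since $n/3\le k'\le k$, we have $|I|\ge n-k$ and $M_{k'}^2\le3L^2\log(2k)\le3M_k^2$.

(b) Take $k=n/2$, so that $M_k=L\sqrt{2\log n}\le2L\sqrt{\log(2n)}$. Each of $S$ and $[n]\setminus S$ is a uniformly random $k$-element set. With probability at least $1/2$, both satisfy the conclusion of Theorem~\ref{thm:random}. Take $I=S$ for such an outcome.
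\end{proof}

\section{Two by-products}

The proof of Theorem~\ref{thm:BIK} is complete. We record two further consequences of \eqref{eq:key}, in the setting of Theorem~\ref{thm:random}.

\paragraph{The $L_p$ norms.}
On the same event $Z\le1200M_k^2$, simultaneously for all $1<p\le2$,
\[
\|f\|_2\le\frac{50M_k}{\sqrt{p-1}}\,\|f\|_p\qquad\text{for all }f\in E_{[n]\setminus S}.
\]
The corresponding estimate in \cite[Section 3]{GMPT08} has the factor $(p-1)^{-5/2}$. For the proof, normalize $\|f\|_p=1$, so that $f\in B_S$. We have
\[
(p-1)(1+\log w_f)\le1+(p-1)\log w_f\le w_f^{p-1}
\qquad\text{and}\qquad w_f^p\le1+|f|^p.
\]
Hence $\Psi(f)\le2/(p-1)$, and \eqref{eq:key} gives the claim.

\paragraph{Small failure probability.}
For every $D\ge1$, the inequality of Theorem~\ref{thm:random} holds with probability at least $1-(2k)^{-D}$ if $M_k$ is replaced by $\sqrt D\,M_k$.

To see this, fix an integer $u\ge0$ and repeat the proof of Lemma~\ref{lem:half} with sets $A_m(g)$ of size $rm+u$, for those $m\ge1$ with $rm+u<N$. The exceptional probability is now at most $2^{-u}$. The bound \eqref{eq:rank} becomes $b_{rm+u+1}\le2\eps_m$ for all $m\ge0$ with $rm+u<N$. The terms $b_j^2$ with $j\le u$ contribute at most $u\le u\Psi(f)$. Thus $\Prob(Y>32r+u)\le2^{-u}$, and
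\[
\E\,2^{(Y-32r)/2}\le1+\sum_{u\ge0}2^{(u+1)/2}\,2^{-u}\le8.
\]
By Jensen's inequality the same bound holds with $\E[Y\mid S]$ in place of $Y$. By Markov's inequality, with probability at least $1-N^{-D}$,
\[
\E[Y\mid S]\le32r+6+2D\log_2N\le300D\log N.
\]
On this event $Z\le300DM_k^2$, and the last paragraph of the proof of Theorem~\ref{thm:random} applies with $\sqrt D\,M_k$ in place of $M_k$.

\begin{thebibliography}{9}

\bibitem{BIK1}
W. Burstein, A. Iosevich and B. Krause,
\emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds},
arXiv:2609.12566 (2026).

\bibitem{BIK2}
W. Burstein, A. Iosevich and B. Krause,
\emph{Fourier ratio and restricted isometry via entropic descent},
arXiv:2609.22568 (2026).

\bibitem{BIK3}
W. Burstein, A. Iosevich and B. Krause,
\emph{A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems},
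arXiv:2610.39025 (2026).

\bibitem{GMPT07}
O. Gu\'edon, S. Mendelson, A. Pajor and N. Tomczak-Jaegermann,
\emph{Subspaces and orthogonal decompositions generated by bounded orthogonal systems},
Positivity 11 (2007), 269--283.

\bibitem{GMPT08}
O. Gu\'edon, S. Mendelson, A. Pajor and N. Tomczak-Jaegermann,
\emph{Majorizing measures and proportional subsets of bounded orthonormal systems},
Rev. Mat. Iberoam. 24 (2008), 1075--1095.

\bibitem{HW}
D. Haussler and E. Welzl,
\emph{$\eps$-nets and simplex range queries},
Discrete Comput. Geom. 2 (1987), 127--151.

\bibitem{Tal}
M. Talagrand,
\emph{Selecting a proportion of characters},
Israel J. Math. 108 (1998), 173--191.

\bibitem{VC}
V. N. Vapnik and A. Ya. Chervonenkis,
\emph{On the uniform convergence of relative frequencies of events to their probabilities},
Theory Probab. Appl. 16 (1971), 264--280.

\bibitem{WLR}
M. K. Warmuth, J. Liao and G. R\"atsch,
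\emph{Totally corrective boosting algorithms that maximize the margin},
Proc. 23rd International Conference on Machine Learning (2006), 1001--1008.

\end{thebibliography}
\end{document}
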